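\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ini}{\operatorname{in}}

\title{Wondertopes without building sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Eur, Pratt and Vlad proved that a polytope remains a positive geometry after one blows up a building set of linear subspaces that contains the facet hyperplanes and meets the polytope along faces. We show that the blow-up along an arbitrary finite set of subspaces avoiding the interior is a positive geometry if and only if each subspace meets the polytope along a face. The same criterion holds for curved polytopes in other projective varieties. We also construct log resolutions, within the class of positive geometries, of all curved polytopes, of the nonnegative parts of toric and flag varieties, and of all $m=2$ amplituhedra.
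\end{abstract}

\maketitle

\section{Introduction}

A positive geometry, in the sense of Arkani-Hamed--Bai--Lam \cite{ABL}, is a semialgebraic set that determines a differential form by recursion over its boundary. For suitable sets, this form is the integrand of a scattering amplitude. We use the version of the definition adopted by Brauner--Eur--Pratt--Vlad \cite{BEPV}, with their sign conventions. Varieties are complex and irreducible. The varieties and morphisms in our statements are defined over $\RR$.

\begin{defn}\label{def:pg}
A \emph{region} $(X,S)$ consists of an $n$-dimensional projective variety $X$ and a nonempty semialgebraic set $S\subseteq X(\RR)$ whose interior $S^\circ$ is a smooth oriented $n$-manifold with closure $S$. Put $\partial S=S\setminus S^\circ$. The \emph{boundary components} are the pairs $(C,S_C)$, where $C$ is a codimension one component of the Zariski closure of $\partial S$, and $S_C$ is the closure of the interior of $C\cap\partial S$ in $C(\RR)$, with the boundary orientation.

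A region is a \emph{positive geometry} if $X$ is normal and there is a unique nonzero rational $n$-form $\Omega(X,S)$, the \emph{canonical form}, such that:
\begin{enumerate}[label=(\alph*)]
\item for $n=0$, it is $\pm1$ according to the orientation;
\item for $n>0$, every boundary component $(C,S_C)$ is a positive geometry, and $\Omega(X,S)$ has a simple pole with residue $\Omega(C,S_C)$ along each $C$ and no other pole.
\end{enumerate}
The \emph{strata} of $(X,S)$ are $(X,S)$ itself and its iterated boundary components.
\end{defn}

A \emph{log resolution} of $(X,S)$ is a positive geometry $(Y,T)$, with $Y$ smooth and with boundary components forming a simple normal crossing divisor, together with a birational morphism $Y\to X$ that restricts to a diffeomorphism $T^\circ\to S^\circ$.

\begin{ques}[{\cite[Question 1.2]{BEPV}}]\label{q:main}
Which positive geometries have a log resolution?
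\end{ques}

The main theorem of \cite{BEPV} settles the case of a full-dimensional polytope $P\subset\PP^n(\RR)$. It produces a log resolution by blowing up a set $\BB$ of proper linear subspaces such that
\begin{enumerate}[label=(\arabic*)]
\item each $F\in\BB$ meets $P$ in a face, possibly empty;
\item $\BB$ contains the facet hyperplanes of $P$;
\item $\BB$ is a building set in the sense of De Concini--Procesi \cite{DP}.
\end{enumerate}
By \cite[Theorem 4.5]{BEPV}, the blow-up is still a positive geometry when (2) is weakened to a recursive condition, that $\BB$ be \emph{well-adapted} to $P$. We determine the exact condition. To state it, we need the blow-up for an arbitrary set $\BB$.

\begin{defn}\label{def:wondertope}
Let $(X,S)$ be a region and $\BB$ a finite set of closed subvarieties disjoint from $S^\circ$. Let $\pi\colon X^\BB\to X$ be the blow-up of the product $\prod_{F\in\BB}I_F$ of their ideal sheaves. The \emph{wondertope} $S^\BB$ is the Euclidean closure of $\pi^{-1}(S^\circ)$, oriented through $\pi$.
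\end{defn}

For subspaces of $X=\PP V$, the variety $X^\BB$ is the closure of the graph of $\PP V\dashrightarrow\prod_{\PP W\in\BB}\PP(V/W)$, as in \cite{DP}. For a building set it is the sequential blow-up used in \cite{BEPV}; see \cite[Theorem 1.3]{Li}. In general it is singular. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X=\PP^n$, let $P\subset X(\RR)$ be a full-dimensional polytope, and let $\BB$ be any finite set of linear subspaces disjoint from $P^\circ$. Then $(X^\BB,P^\BB)$ is a positive geometry if and only if (1) holds. In that case its canonical form is $\pi^*\Omega(X,P)$. Its boundary components correspond, through $\pi$, to the spans $W$ of the nonempty proper faces of $P$ that satisfy
\begin{equation}\label{eq:partition}
\sum_{j=1}^s\Big(\codim\bigcap_{F\in A_j}F-1\Big)\ \geq\ \codim W-1
\end{equation}
for every partition $A_1,\dots,A_s$ of $\{F\in\BB\mid F\supseteq W\}$ into nonempty parts, where $s=0$ if this set is empty.
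\end{thm}

For a building set, \eqref{eq:partition} says that $W$ is a hyperplane or lies in $\BB$, so we recover \cite[Theorems 1.4 and 4.5]{BEPV}. Our theorem contradicts \cite[Example 5.7]{BEPV}, which asserts that a certain building set satisfying (1) fails to give a positive geometry. That example misidentifies a strict transform, as we explain in Section~\ref{sec:detailed}.

The criterion extends beyond polytopes. Call a finite family of subvarieties of $X$ \emph{clean at $x$} if $X$, and the scheme-theoretic intersection of any set of members passing through $x$, are smooth at $x$. Families of linear subspaces are clean everywhere.

\begin{defn}
A positive geometry $(X,S)$ is a \emph{curved polytope} if, for every $x\in S$, its boundary components $D_i$ form a clean family at $x$, and those through $x$ have real local equations $f_i$ such that $S^\circ=\{f_i>0\text{ for all }i\}$ near $x$. Its \emph{open faces} are the connected components of the subsets of $S$ on which $I(x)=\{i\mid x\in D_i\}$ is constant.
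\end{defn}

The boundary need not have normal crossings, and the definition adds no condition away from $S$. Polytopes are curved polytopes, so the next theorem contains Theorem~\ref{thm:main}. It takes up the convexity condition and the higher-dimensional polypols raised in \cite[Remarks 5.4 and 5.9]{BEPV}.

\begin{thm}\label{thm:curved}
Let $(X,S)$ be a curved polytope. Let $\BB$ be a finite set of subvarieties disjoint from $S^\circ$ such that $\BB\cup\{D_i\}$ is clean at each point of $\bigcup\BB$. Then $(X^\BB,S^\BB)$ is a positive geometry if and only if $F\cap S$ is a union of open faces for every $F\in\BB$. In that case its canonical form is $\pi^*\Omega(X,S)$. Its boundary components correspond to the Zariski closures $W\neq X$ of open faces that satisfy \eqref{eq:partition}, with codimensions taken along $W$.
\end{thm}

Our methods also answer Question~\ref{q:main} for several of the basic families of positive geometries.

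\begin{thm}\label{thm:res}
Each of the following has a log resolution $(Y,T)$ in which $T$ is a manifold with corners:
\begin{enumerate}[label=(\alph*)]
\item a curved polytope;
\item the nonnegative part of a normal projective toric variety or of a flag variety $G/P$;
\item the amplituhedron $\mathcal A_{N,k,2}(Z)$, for any $k\geq1$, $N\geq k+2$ and any $N\times(k+2)$ matrix $Z$ with positive maximal minors.
\end{enumerate}
\end{thm}

We do not answer Question~\ref{q:main} for all positive geometries. Two natural strengthenings of our results are false: cleanness cannot be dropped from Theorem~\ref{thm:curved}, and a convex positive geometry need not have a log resolution. See Section~\ref{sec:non}.

\subsection*{Related works}
For intersection-closed sets of subspaces, the boundary of a wondertope was described by Brown \cite{Bro}. Wonderful models of clean families are due to Li \cite{Li}, and canonical forms of planar polypols to Kohn et al.\ \cite{Pol}. Brown--Dupont \cite{BD} define canonical forms by mixed Hodge theory. Their forms are invariant under modifications, but this does not give the recursive conditions of Definition~\ref{def:pg}, as the ``only if'' part of Theorem~\ref{thm:main} shows. Koefler--Pavlov--Sinn \cite{KPS} give a Hodge-theoretic sufficient condition for a region in a smooth variety to be a positive geometry. They deduce that $\mathcal A_{N,k,2}(Z)$ is one for generic $Z$. Our Proposition~\ref{prop:corner} is a simple variant of the genus zero arguments in these two papers. Our normality argument rests on work of Conca--Herzog \cite{CH} and Conca \cite{Con}. The toric construction in the proof of Theorem~\ref{thm:res}(b) comes from Postnikov--Speyer--Williams \cite{PSW} and Rietsch--Williams \cite{RW}.

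\subsection*{Organization}
Section~\ref{sec:bir} gives two ways to recognize a positive geometry: as a manifold with corners, and as the birational image of another one. Section~\ref{sec:max} applies the first to the blow-up of a curved polytope along all flats. Section~\ref{sec:arb} applies the second to prove Theorem~\ref{thm:curved}. Section~\ref{sec:ex} completes the proof of Theorem~\ref{thm:res} and contains the counterexamples.

\section{Birational morphisms and corners}\label{sec:bir}

A rational top form on a normal variety is \emph{regular} if it has no pole along any divisor. For $n>0$, a form as in Definition~\ref{def:pg} is unique exactly when $X$ has no nonzero regular top form. In particular, a positive geometry of positive dimension has a boundary component.

A \emph{birational morphism of regions} $g\colon(X',S')\to(X,S)$ is a birational morphism that identifies $S'$ with $S$, orientations included, over a dense Zariski open set.

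\begin{lem}\label{lem:compare}
Let $g\colon(X',S')\to(X,S)$ be a birational morphism of regions, with $X$ normal. Then $g$ induces a bijection from the uncontracted boundary components $C'$ of $S'$ to the boundary components $C$ of $S$. The map $C'\to C$ is birational and identifies the oriented sets $S'_{C'}$ and $S_C$ over a dense open subset of $C$. If both regions are positive geometries, then $\Omega(X',S')=g^*\Omega(X,S)$.
\end{lem}

\begin{proof}
By Zariski's main theorem, $g$ is an isomorphism over an open set $U$ whose complement has codimension at least two. A dense Zariski open set meets a region in a Euclidean dense subset, so $S'$ and $S$ agree over all of $U$. This gives the claims about boundary components. For the last claim, induct on the dimension. The form $\Omega(X',S')$, read on $X$, then has the poles and residues that characterize $\Omega(X,S)$.
\end{proof}

\begin{lem}\label{lem:descent}
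Let $(Y,T)$ be a positive geometry with smooth strata, and let $g\colon Y\to X$ be a birational morphism onto a projective variety. Assume the following for every stratum $(Z,T_Z)$ that maps birationally onto its image.
\begin{enumerate}[label=(\alph*)]
\item The variety $g(Z)$ is normal.
\item If $\dim Z>0$, then $g(Z)$ has no nonzero regular top form.
\item Every real point of $g(Z)$ sufficiently near $g(T)$ has a real preimage in $Z$.
\item If $x\in g(T_Z)$ and all real points of $Z$ over $x$ lie in $T_Z^\circ$, then the fiber of $Z$ over $x$ has an isolated point.
\end{enumerate}
Then $(X,g(T))$ is a positive geometry, and $g$ is a birational morphism of regions.
\end{lem}

\begin{proof}
We induct on $\dim Y$, the case of a point being clear. Put $S=g(T)$, a compact semialgebraic set. Let $U$ be the largest open set over which $g$ is an isomorphism.

Let $x\in S^\circ$. The preimage of $S^\circ$ is open in the manifold $Y(\RR)$, and its dense subset over $U$ lies in $T$. Hence this preimage lies in $T^\circ$. By (d), (a) and Zariski's main theorem, $x\in U$. Thus $S^\circ=g(T^\circ)\cap U$ is an oriented manifold that is dense in $S$, and $(X,S)$ is a region.

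By Lemma~\ref{lem:compare}, its boundary components are the images $C$ of the uncontracted boundary components $Z$ of $T$. By induction, $(C,g(T_Z))$ is a positive geometry. Its canonical form is $\Omega(Z,T_Z)$, again by Lemma~\ref{lem:compare}. Since $Z$ is smooth, (c) shows that $U\cap C(\RR)$ is dense in $C(\RR)$ near $S$. Therefore $S_C$ and $g(T_Z)$ are both the closures of their intersections with $U$. These intersections agree, so $S_C=g(T_Z)$. Thus $\Omega(Y,T)$ has the required poles and residues on $X$, and (b) gives uniqueness.
\end{proof}

Call a region $(Y,T)$ \emph{cornered} if, at each $y\in T$, the variety $Y$ is smooth and the boundary components through $y$ have equations $e_1,\dots,e_k$ that are part of a coordinate system, with $T=\{e_1,\dots,e_k\geq0\}$ near $y$. Its strata are the pairs $(Z,Z\cap T)$, where $Z$ meets $T$ and is a component of an intersection of boundary components. They are again cornered. Call a cornered region \emph{admissible} if every stratum of positive dimension has geometric genus zero and nonempty boundary.

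\begin{prop}\label{prop:corner}
Let $(Y,T)$ be admissible, with $Y$ smooth and with simple normal crossing boundary $D=\sum D_i$. Then $(Y,T)$ is a positive geometry.
\end{prop}

\begin{proof}
We induct on $n=\dim Y$, the case $n=0$ being clear. If $n=1$, then $Y\cong\PP^1$ and $T$ is a disjoint union of oriented arcs. The prescribed residues sum to zero, so the form exists and is unique.

Let $n\geq2$. Each $(D_i,D_i\cap T)$ has a canonical form $\Omega_i$. A component of $D_i\cap D_j$ that meets $T$ receives opposite orientations from $D_i$ and $D_j$, so $\Omega_i$ and $\Omega_j$ have opposite residues there. On a component that misses $T$, neither form has a pole. Hence the $\Omega_i$ form a section of $\omega_D$.

The obstruction to lifting this section to $\omega_Y(D)$ is given by the connecting map $H^0(\omega_D)\to H^1(\omega_Y)$. This is Serre dual to the restriction $H^{n-1}(\OO_Y)\to H^{n-1}(\OO_D)$, which we claim is zero. A class in $H^{n-1}(\OO_Y)$ is the image of some $\alpha\in H^{0,n-1}(Y)\subseteq H^{n-1}(Y,\CC)$. As $D_i$ has geometric genus zero, $\alpha|_{D_i}=0$ for all $i$. The restrictions from $H^*(Y,\CC)$ to $H^*(D,\CC)$ and to $\bigoplus_iH^*(D_i,\CC)$ have the same kernel \cite[Proposition 8.2.7]{Del}. So $\alpha|_D=0$, proving the claim.

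The lift is nonzero because $D\neq\emptyset$, and unique because $H^0(\omega_Y)=0$.
\end{proof}

We use resolution of singularities in the following form \cite[Theorem 10.45]{Kol}. A projective variety with a reduced divisor has a projective resolution on which the divisor has simple normal crossing preimage, and which is an isomorphism wherever the variety is smooth and the divisor already has simple normal crossings. Applied to an admissible region and its boundary, this changes nothing near $T$ and replaces the strata by birational ones. The result is then a positive geometry by Proposition~\ref{prop:corner}.

\begin{cor}\label{cor:res}
Let $(Y,T)$ be admissible, and let $\rho\colon Y\to X$ be a birational morphism of projective varieties mapping $T^\circ$ diffeomorphically onto an open subset of $X(\RR)$. Then $(X,\rho(T))$ has a cornered log resolution.
\end{cor}

\begin{proof}
It remains to see that $\rho(T^\circ)$ is the whole interior of $\rho(T)$. If $y\in T$ maps to an interior point, then a dense subset of a neighborhood of $y$ lies in $T$. So $y\in T^\circ$.
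\end{proof}

\section{Blowing up every flat}\label{sec:max}

In Sections~\ref{sec:max} and~\ref{sec:arb}, $(X,S)$ and $\BB$ are as in Theorem~\ref{thm:curved}. Section~\ref{sec:cones} relates the strata of $S$ to its tangent cones. Section~\ref{sec:maxw} constructs an admissible region that dominates $X^\BB$.

\subsection{Curved polytopes and tangent cones}\label{sec:cones}
For $x\in S$, let $G_x$ be the component through $x$ of $\bigcap_{i\in I(x)}D_i$, and put
\[
K_x=\{v\in T_xX(\RR)\mid df_i(v)\geq0\text{ for all }i\in I(x)\}.
\]

\begin{lem}\label{lem:cone}
The cone $K_x$ is full-dimensional, and $S=\{f_i\geq0\}$ near $x$. Let $\Phi$ be a face of $K_x$, and let $W$ be the component through $x$ of the intersection of the $D_i\ni x$ with $df_i|_\Phi=0$. Then there is a stratum $(W,S_W)$ with $S_W=S\cap W$ near $x$. Near $x$, the poles of its canonical form lie on the $D_i$ that do not contain $W$.
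\end{lem}

\begin{proof}
Suppose $K_x$ is not full-dimensional. By Gordan's theorem there is a minimal linear dependence $\sum_{i\in A}a_i\,df_i=0$ at $x$ with all $a_i>0$. Fix $i_0\in A$. By cleanness, $\bigcap_{i\in A}D_i$ is smooth of codimension $|A|-1$, so it is cut out near $x$ by the $f_i$ with $i\in A\setminus\{i_0\}$. Thus $f_{i_0}=-\sum_{i\in A\setminus\{i_0\}}u_if_i$ for real local functions $u_i$. Differentiating gives $u_i(x)=a_i/a_{i_0}>0$. Then the $f_i$ cannot all be positive near $x$, a contradiction.

Flowing along a vector field whose value at $x$ is interior to $K_x$ increases every $f_i$. So $\{f_i\geq0\}$ is the closure of $\{f_i>0\}$ near $x$. By cleanness, $T_xW$ is the span of $\Phi$. The same argument on $W$, with a vector in the relative interior of $\Phi$, shows that near $x$ the set $S\cap W$ is the closure of its interior in $W(\RR)$.

For the remaining claims, induct on the codimension of $\Phi$. Suppose they hold for $\Phi$, and let $\Phi'$ be a facet of $\Phi$, with subvariety $W'$. Each $f_i$ not vanishing on $W$ has nonzero differential on $W$. So the boundary of $S_W$ contains $S\cap W'$ near $x$. Hence the divisor $W'\subset W$ is a boundary component, with region $S\cap W'$ near $x$. The poles of $\Omega(W,S_W)$ near $x$ are simple and lie on the smooth hypersurfaces $D_i\cap W$. Its residue along $W'$ therefore has poles only on those hypersurfaces that differ from $W'$.
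\end{proof}

In particular, the open face through $x$ is a neighborhood of $x$ in $G_x(\RR)$. The condition in Theorem~\ref{thm:curved} is therefore equivalent to
\begin{equation}\label{eq:face}
F\supseteq G_x\qquad\text{for all }F\in\BB\text{ and }x\in F\cap S.
\end{equation}
For a polytope and linear subspaces, $F\cap P$ is convex, and \eqref{eq:face} is condition (1).

\subsection{The maximal wondertope}\label{sec:maxw}
Let $U\subseteq X$ be the Zariski open set on which $\BB\cup\{D_i\}$ is clean. It contains $S$ and $\bigcup\BB$. A \emph{flat} is a component of the intersection in $U$ of one or more members of this family. Flats through a real point are defined over $\RR$. Write $W^*$ for a flat $W$ with all smaller flats removed.

Let $\rho\colon Y\to X$ be the blow-up of the product of the ideals of the closures of all flats. It factors as $Y\xrightarrow{g}X^\BB\xrightarrow{\pi}X$. Over $U$ it is the maximal wonderful model. By \cite[Theorems 1.2 and 1.3]{Li}, applied locally on $U$, it is smooth there, and the preimage of the union of the flats is a simple normal crossing divisor with one component $E_W$ for each flat $W$. A set of these components meets if and only if the flats form a chain.

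We recall the standard charts. Fix a chain $W_1\subsetneq\dots\subsetneq W_k$ of flats, put $W_{k+1}=U$, and let $N_j=TW_{j+1}/TW_j$, restricted to $W_1$. Let $Z$ be the closure of $\bigcap_jE_{W_j}$. Let $Z^*$ be the set of its points over $U$ that lie on no other $E_W$. Then
\begin{equation}\label{eq:open}
Z^*=\left\{(x,[v_1],\dots,[v_k])\ \middle|\
\begin{array}{l}
x\in W_1^*,\quad [v_j]\in\PP N_j(x),\\
v_j\notin T_xW/T_xW_j\text{ for all flats }W_j\subseteq W\subsetneq W_{j+1}
\end{array}\right\}.
\end{equation}
In local coordinates $(t_0,\dots,t_k)$, grouped so that $W_j=\{t_j=\dots=t_k=0\}$, the map $\rho$ near $Z^*$ is $t_j=e_1\cdots e_jv_j$. Here $e_j$ is an equation of $E_{W_j}$, and one entry of $v_j$ is normalized to $1$.

Let $W$ be a flat through $x\in W_1^*$, and let $j$ be the largest index with $W_j\subseteq W$. Then $f\in I_W$ pulls back to $e_1\cdots e_j\,(df_x(v_j)+O(e))$. Thus
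\begin{equation}\label{eq:pull}
I_W\OO_Y=(e_1\cdots e_j),\quad\text{and $Z^*\to\Bl_WU$ is given by the class of $v_j$ in }\PP(T_xX/T_xW).
\end{equation}

No flat meets $S^\circ$, so $\rho$ is an isomorphism over $S^\circ$. Let $T$ be the closure of $\rho^{-1}(S^\circ)$.

\begin{prop}\label{prop:max}
Assume \eqref{eq:face}. Then $(Y,T)$ is admissible and $T^\circ=\rho^{-1}(S^\circ)$. Its boundary components are the closures of the $E_W$ with $\overline W=G_x$ for some $x\in\partial S$. Moreover, let $Z$ be a stratum, with chain $W_1\subsetneq\dots\subsetneq W_k$.
\begin{enumerate}[label=(\alph*)]
\item Starting from a real point of $Z^*$, move one $[v_j]$ along a real line in $\PP N_j(x)$. The resulting morphism $\PP^1\to Z$ takes some real point outside $Z^*$.
\item If every $N_j$ has rank one, then $\rho$ restricts to a birational morphism of regions from $(Z,Z\cap T)$ to a stratum of $(X,S)$ with variety $\overline{W_1}$.
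\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in T$ lie on exactly $E_{W_1},\dots,E_{W_k}$. By \eqref{eq:pull}, each $f_i\circ\rho$ is a unit times a monomial in the $e_j$. So near $y$ the set $\rho^{-1}(S^\circ)$ is a nonempty union of open orthants. It follows that $T\cap E_{W_j}$ is Zariski dense in $E_{W_j}$, and hence there is a point $x'\in S\cap W_j^*$. By \eqref{eq:face}, every member of $\BB\cup\{D_i\}$ through $x'$ contains $G_{x'}$. Thus $\overline{W_j}\supseteq G_{x'}$, and equality holds because $x'\in W_j^*$.

Consequently $W_j$ is a component of the intersection of the $D_i$ that contain it, and
\begin{equation}\label{eq:sep}
\text{for each $j$, some $D_i$ contains $W_j$ but not $W_{j+1}$.}
\end{equation}
For this $i$, the function $f_i\circ\rho$ is a unit times $e_1\cdots e_j$. So the signs of $e_1,\ e_1e_2,\dots,e_1\cdots e_k$ are all constant on $\rho^{-1}(S^\circ)$ near $y$, and only one orthant occurs. This proves that $(Y,T)$ is cornered with the stated interior, and that every boundary component has the stated form. Conversely, if $\overline W=G_x$, then $S$ meets $W^*$, and every point of $T$ over $W^*$ lies on $E_W$.

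For (a), take $D_i$ as in \eqref{eq:sep}. By cleanness, its tangent space cuts a real hyperplane in $\PP N_j(x)$, which is excluded in \eqref{eq:open}. Every real line meets this hyperplane in a real point.

For (b), each $W_j$ is a divisor in $W_{j+1}$. Apply Lemma~\ref{lem:compare} successively to the uncontracted boundary components given by $E_{W_k}$, then $E_{W_{k-1}}\cap E_{W_k}$, and so on. This is possible because the strata of $(X,S)$ are normal.

Finally, let $\dim Z>0$. Suppose some $N_j$ has rank at least two. Then $Z$ is uniruled by \eqref{eq:open}, so its geometric genus is zero. The interior of $Z\cap T$ is $Z^*\cap T$, and by (a) a connected real curve in $Z$ meets this set without lying in it. So $Z\cap T$ has nonempty boundary. If all $N_j$ have rank one, we use (b). The positive geometry on $\overline{W_1}$ has no nonzero regular top form and has a boundary component. The first fact gives genus zero for $Z$, and the second gives a boundary component of $Z\cap T$ by Lemma~\ref{lem:compare}.
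\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}(a)]
Apply Proposition~\ref{prop:max} with $\BB=\emptyset$, and then Corollary~\ref{cor:res}.
\end{proof}

\section{Blowing up an arbitrary set of faces}\label{sec:arb}

We now descend from $Y$ to $X^\BB$. Section~\ref{sec:images} describes the images of the strata of $Y$, and Section~\ref{sec:proof} proves Theorem~\ref{thm:curved}.

\subsection{The images of the strata}\label{sec:images}
Let $I_1,\dots,I_d$ be nonzero ideals generated by linear forms in a polynomial ring, and put $I_A=\sum_{a\in A}I_a$. Conca and Herzog \cite[Lemma 3.2]{CH} proved that
\begin{equation}\label{eq:CH}
I_1\cdots I_d=\bigcap_{\emptyset\neq A\subseteq\{1,\dots,d\}}I_A^{|A|}.
\end{equation}
Let $N$ be a vector space with proper subspaces $K_1,\dots,K_d$. The closure of the image of $\PP N\dashrightarrow\prod_a\PP(N/K_a)$ is called a \emph{multiview variety}. Its coordinate ring in the Segre embedding is $\bigoplus_m(K_1^\perp\cdots K_d^\perp)^m\subseteq\operatorname{Sym}N^\vee$, which is normal by \cite[Theorem 2.2]{Con}.

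\begin{lem}\label{lem:forms}
A multiview variety of positive dimension has no nonzero regular top form.
\end{lem}

\begin{proof}
We use the following observation. Given a dominant morphism from a normal variety, a nonzero regular top form induces one on a general fiber. To see this, divide by a local volume form on the base and apply generic smoothness to the smooth locus, whose complement has codimension at least two in a general fiber.

Now project the multiview variety onto a factor $\PP(N/K_a)$ of positive dimension. The fiber over a general point $[v]$ is the multiview variety of $K_a+\CC v$. If it has positive dimension, we conclude by induction on the dimension. Otherwise the projection is a birational morphism, and a regular top form would give one on $\PP(N/K_a)$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $Z$ be the variety of a chain $W_1\subsetneq\dots\subsetneq W_k$, with $k\geq0$. Then $g(Z)$ is normal over $U$, and its general fiber over $W_1$ is a product of multiview varieties.
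\end{lem}

\begin{proof}
We work over $U$ and write $W=W_1$. Let $\BB_0$ consist of the $F\in\BB$ that do not contain $W$. For $1\leq j\leq k$, let $\BB_j$ consist of those that contain $W_j$ but not $W_{j+1}$. Let $M_0\to W$ be the blow-up of $\prod_{F\in\BB_0}I_F\OO_W$. Let $M_j\to W$ be the closure of the image of $\PP N_j$ in the fiber product of the bundles $\PP(TX/TF)|_W$, $F\in\BB_j$.

\emph{The variety $M_0$ is normal.} Take any list of members of $\BB_0$ through a point $x\in W$, with repetitions allowed, and let $I_1,\dots,I_d$ be their ideals in $\OO_{W,x}$. By cleanness, each $I_A$ is generated by part of a regular system of parameters. So its powers are integrally closed, and their initial ideals in the associated graded ring of $\OO_{W,x}$ are the powers of $\sum_{a\in A}\ini I_a$. Put $J=\prod_aI_a$ and $J'=\bigcap_AI_A^{|A|}$, so that $J\subseteq J'$. By \eqref{eq:CH},
\[
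\ini J'\subseteq\bigcap_A\Big(\sum_{a\in A}\ini I_a\Big)^{|A|}=\prod_a\ini I_a\subseteq\ini J.
\]
Hence $J=J'$ is integrally closed. Thus all powers of the ideal defining $M_0$ are integrally closed, and $M_0$ is normal.

\emph{For $j\geq1$, the map $M_j\to W$ is flat, with multiview varieties as fibers.} Take any list $F_1,\dots,F_d$ from $\BB_j$. Let $L_a\subseteq N_j^\vee$ be the image of the conormal bundle of $F_a$. By cleanness, every sum $L_A=\sum_{a\in A}L_a$ is a subbundle. By \eqref{eq:CH}, the image of
\[
L_1\otimes\dots\otimes L_d\longrightarrow\operatorname{Sym}^dN_j^\vee
\]
at each point of $W$ is the intersection of the fibers of the subbundles $L_A^{|A|}\cdot\operatorname{Sym}^{d-|A|}N_j^\vee$. Its dimension is therefore both lower and upper semicontinuous, hence constant. So the image is a subbundle, and its formation commutes with passing to fibers. The graded pieces of the relative Segre coordinate ring of $M_j$ are images of this kind, which proves the claim.

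The fiber product $M_0\times_WM_1\times_W\dots\times_WM_k$ is now flat over $M_0$ with normal irreducible fibers. So it is normal and irreducible. View $X^\BB$ inside the fiber product of the $\Bl_FX$. By \eqref{eq:open} and \eqref{eq:pull}, $g(Z^*)$ is a dense subset of $M_0\times_W\dots\times_WM_k$, which therefore equals $g(Z)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}: sufficiency]
Assume \eqref{eq:face}. Resolve $Y$ and the boundary of $T$ as in Section~\ref{sec:bir}. This changes nothing over $U$, and we keep the notation. By Propositions~\ref{prop:max} and~\ref{prop:corner}, $(Y,T)$ is now a positive geometry with smooth strata. Since $g(T)=S^\BB$, we check the hypotheses of Lemma~\ref{lem:descent}. Let $Z$ be a stratum, with chain $W_1\subsetneq\dots\subsetneq W_k$, that maps birationally onto $g(Z)$.

(a) Over $U$, normality is Lemma~\ref{lem:normal}. Suppose $g(Z)$ has a point over $X\setminus\bigcup\BB$, where $\pi$ is an isomorphism. There $g(Z)$ coincides with $\overline{W_1}$. So $\dim Z=\dim W_1$, and all $N_j$ have rank one. By Proposition~\ref{prop:max}(b), $\overline{W_1}$ is a stratum of $(X,S)$, hence normal. The open sets $U$ and $X\setminus\bigcup\BB$ cover $X$.

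(b) If all $N_j$ have rank one, then $g(Z)$ maps birationally onto the stratum $\overline{W_1}$, which has no nonzero regular top form. Otherwise the general fiber of $g(Z)\to\overline{W_1}$ is a product of multiview varieties, one of which has positive dimension. Apply Lemma~\ref{lem:forms} and the observation in its proof.

For the last two conditions, let $p$ be a real point of $X^\BB$ over $x\in U$, and let $Z_1$ be the variety of any chain. The set $g^{-1}(p)\cap Z_1^*$ is empty unless the flats of the chain pass through $x$. In that case, by \eqref{eq:pull}, it is cut out by requiring each $v_j$ to map into prescribed real lines. So it is a Zariski open subset of a product of linear spaces defined over $\RR$.

(c) If $p\in g(Z)$, then this set is nonempty for some $Z_1\subseteq Z$, and so it has a real point.

(d) Suppose $p\in g(Z\cap T)$ and all real points of $Z$ over $p$ lie in $Z^*\cap T$. If $g^{-1}(p)\cap Z^*$ had positive dimension, we could move some $[v_j]$ along a real line within the fiber. Proposition~\ref{prop:max}(a) would give a real point over $p$ outside $Z^*$. So $g^{-1}(p)\cap Z^*$ is a single point, and it is isolated in the fiber of $Z$.

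Thus $(X^\BB,S^\BB)$ is a positive geometry. By Lemma~\ref{lem:compare}, its canonical form is $\pi^*\Omega(X,S)$, and its boundary components are the images of the uncontracted divisors $E_W$ in Proposition~\ref{prop:max}.

It remains to decide which $E_W$ are uncontracted. Fix $x\in W^*$, and for $F\supseteq W$ let $L_F$ be the conormal space of $F$ at $x$. The rank of
\[
\PP(T_xX/T_xW)\dashrightarrow\prod_{F\supseteq W}\PP(T_xX/T_xF)
\]
at a general point $[v]$ is $\dim\sum_F(L_F\cap v^\perp)$. By Lov\'asz's theorem on sections by a general hyperplane \cite[Theorem 2.3]{Lov}, this dimension is the minimum of $\sum_j\big(\dim\sum_{F\in A_j}L_F-1\big)$ over all partitions $A_1,\dots,A_s$. It equals $\codim W-1$ exactly when \eqref{eq:partition} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curved}: necessity]
Suppose \eqref{eq:face} fails for $F$. Choose $x\in F\cap S$ with $F\not\supseteq G_x$ and $|I(x)|$ minimal. As $F$ avoids $S^\circ$, the set $I(x)$ is nonempty.

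We claim that $T_xF\cap K_x\subseteq T_xG_x$. Otherwise take $v\in T_xF\cap K_x$ outside $T_xG_x$, and put $J=\{i\in I(x)\mid df_i(v)=0\}\subsetneq I(x)$. By cleanness, $v$ is the initial direction of a real arc in $F\cap\bigcap_{i\in J}D_i$. Its points $x'\neq x$ near $x$ lie in $S$ and have $I(x')=J$. Since $G_{x'}\supseteq G_x$, this contradicts minimality.

The space $T_xG_x(\RR)$ is the smallest face of $K_x$. Choose a face $\Phi$ of one dimension more, and let $(W,S_W)$ be the stratum from Lemma~\ref{lem:cone}. Near $x$, the variety $G_x$ is a smooth hypersurface $\{f=0\}$ in $W$, we have $S_W=\{f\geq0\}$, and $\Omega(W,S_W)$ has no pole other than a simple one along $G_x$.

Since $T_xW(\RR)=\Phi\cup-\Phi$, the claim shows that the smooth schemes $F\cap W$ and $F\cap G_x$ have the same tangent space at $x$. So they agree near $x$. As $F\not\supseteq G_x$, there are local coordinates on $W$ in which
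\[
F\cap W=\{f=t_2=\dots=t_r=0\},\qquad r\geq2.
\]
Consider the chart $f=e$, $t_i=es_i$ of $\Bl_{F\cap W}W$. The strict transform of $S_W$ is $\{e\geq0\}$, so the exceptional divisor $E=\{e=0\}$ bounds it. But the Jacobian is $e^{r-1}$, so the pullback of $\Omega(W,S_W)$ has no pole along $E$.

Suppose $(X^\BB,S^\BB)$ were a positive geometry. By repeated use of Lemma~\ref{lem:compare}, it would have a stratum $(W',S_{W'})$ with a birational morphism of regions to $(W,S_W)$, and with the pullback as canonical form. The ideal $I_F\OO_{W'}$ is invertible because $W\not\subseteq F$. So $W'\to W$ factors through $\Bl_{F\cap W}W$, by a morphism that is an isomorphism over the generic point of $E$. The strict transform of $E$ is then a boundary component of $(W',S_{W'})$ along which the canonical form has no pole. This contradicts Definition~\ref{def:pg}.
\end{proof}

\section{Examples and questions}\label{sec:ex}

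Sections~\ref{sec:flag} and~\ref{sec:amp} resolve regions whose boundaries need not be clean. Section~\ref{sec:non} shows the limits of our theorems, and Section~\ref{sec:detailed} revisits the pyramid example of \cite{BEPV}.

\subsection{Toric varieties and flag varieties}\label{sec:flag}

\begin{proof}[Proof of Theorem~\ref{thm:res}(b)]
In both cases there is a birational map $\varphi=[p_0:\dots:p_M]\colon(\CC^*)^n\dashrightarrow X\subseteq\PP^M$ with two properties. The $p_i$ are Laurent polynomials with nonnegative coefficients, and $\varphi$ maps $\RR_{>0}^n$ diffeomorphically onto an open set with closure $X_{\geq0}$. For a toric variety the $p_i$ are monomials. For $G/P$, take the parametrization of the top cell in the canonical basis coordinates of \cite{RW}.

Choose a smooth projective toric variety whose fan refines the normal fan of the Newton polytope of $\sum p_i$, and let $T$ be its nonnegative part. In each standard chart $\CC^n$, division by a monomial turns the $p_i$ into polynomials. Their sum has nonnegative coefficients and a positive constant term. So $\varphi$ is regular along $T$, and the closure $Y$ of its graph agrees with the toric variety near $T$. The strata of $(Y,T)$ are rational, and each contains a torus fixed point. Hence $(Y,T)$ is admissible, and Corollary~\ref{cor:res} applies.
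\end{proof}

\subsection{The $m=2$ amplituhedron}\label{sec:amp}
Let $V\subseteq\RR^N$ be the column span of a positive $N\times(k+2)$ matrix. Taking orthogonal complements identifies $\Gr(k,k+2)$ with $X=\Gr(2,V)$. We represent a point of $X$ by a $2\times N$ matrix $z$ with rows in $V$. Its $2\times2$ minors are the twistor coordinates. Extend its columns by $z_{i+N}=(-1)^{k+1}z_i$.

Let $O\subset X(\RR)$ be the set of points at which, for one orientation of the plane, the angle $\theta_i$ from $z_i$ to $z_{i+1}$ lies in $(0,\pi)$ for all $i$, and $\theta_1+\dots+\theta_N=(k+1)\pi$. It is open in an affine chart, hence orientable. We use two known results.
\begin{itemize}
\item The amplituhedron is the closure of $O$. This is the sign flip description \cite[Theorem 5.1]{PSBW}, written in terms of angles.
\item A nonzero vector of $V$ has at most $k+1$ sign changes, however signs are assigned to its zero entries. A nonzero vector of $V^\perp$ has at least $k+2$ sign changes, with zero entries ignored. This is due to Gantmacher and Krein; see \cite[Theorem 1.1]{Kar}.
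\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:res}(c)]
Let $X'$ parametrize tuples $(z,u_1,\dots,u_N)$, where $u_i\subset\CC^2$ is a line containing $z_i$, modulo $\mathrm{GL}_2$. Let $Y$ be its component birational to $X$, and let $T$ be the closure of $O$ in $Y(\RR)$. By Corollary~\ref{cor:res}, it suffices to show that $(Y,T)$ is admissible with interior $O$.

Fix $y\in T$. Passing to a limit from $O$ gives \emph{polar data} for $y$:
\[
z_i=r_i(\cos\alpha_i,\sin\alpha_i),\qquad r_i\geq0,\qquad\theta_i=\alpha_{i+1}-\alpha_i\in[0,\pi],\qquad\alpha_{i+N}=\alpha_i+(k+1)\pi,
\]
where $u_i$ has direction $\alpha_i$.

\emph{Step 1. If $z_a,z_b$ are consecutive nonzero columns, then}
\begin{equation}\label{eq:angle}
\alpha_b-\alpha_a>(b-a-1)\pi.
\end{equation}
Suppose not, and rotate so that $\alpha_a=0$. The row $w_j=r_j\sin\alpha_j$ gives a nonzero vector of $V$. For small $\varepsilon>0$, the signs $\sigma_j$ of $\sin(\alpha_j+\varepsilon)$ agree with those of its nonzero entries, and they change exactly $k+1$ times per period. Let $c$ be the first index after $a$ with $w_c\neq0$. Then $b\leq c<a+N$. Also $\alpha_c\leq(c-a-1)\pi$, and the inequality is strict because $w_c\neq0$. So $\sigma$ changes at no more than $c-a-2$ of the $c-a$ steps from $a$ to $c$. Choose two of these steps at which it does not change, and reverse the signs between them, periodically. Only zero entries of $w$ are affected. There are now $k+3$ changes per period, hence at least $k+2$ in $\sigma_1,\dots,\sigma_N$, a contradiction.

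In particular, every $\theta_i$ is positive. Put $J=\{j\mid z_j=0\}$ and $L=\{i\mid\theta_i=\pi\}=\{i\mid u_i=u_{i+1}\}$. Joining $i$ to $i+1$ for $i\in L$ divides the indices into cyclic intervals, which we call \emph{blocks}. Let $q$ be the number of blocks with a nonzero column. As $z$ has rank two, $q\geq2$. For consecutive nonzero columns in the same block, $\alpha_b-\alpha_a=(b-a)\pi$. Using \eqref{eq:angle} for the other $q$ pairs and summing over a period gives $N-q\leq k$.

\emph{Step 2. The space $C=\{c\in\RR^N\mid\sum_{i\in\beta}c_iz_i=0\text{ for every block }\beta\}$ meets $V^\perp$ trivially.}
Extend $c\in C$ by $c_{i+N}=(-1)^{k+1}c_i$, and charge each sign change to its left index. The directions of the $z_i$ alternate along a block. So $c$ cannot strictly alternate on a block with a nonzero column, and each such block has an uncharged index. Thus $c$ has at most $N-q\leq k$ sign changes, which proves the claim.

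\emph{Step 3. The scheme $X'$ is smooth at $y$, and $r_j$ $(j\in J)$ and $\pi-\theta_i$ $(i\in L)$ are part of a coordinate system.}
The $(r_i,\alpha_i)$ are local coordinates on $(\Bl_0\RR^2)^N$. It suffices to show that the map $(r,\alpha)\mapsto z$, restricted to the locus where $r_j=0$ for $j\in J$ and $\theta_i=\pi$ for $i\in L$, is transverse to $V\oplus V$. Let a $2\times N$ matrix $\lambda$ be orthogonal to the image of its differential. Rescaling a column gives $\lambda_i\cdot z_i=0$. Rotating a block $\beta$ gives $\sum_{i\in\beta}\det(z_i,\lambda_i)=0$. As the columns in $\beta$ are parallel, these equations imply $\sum_{i\in\beta}\lambda_i\otimes z_i=0$. So both rows of $\lambda$ lie in $C$. If $\lambda$ is also orthogonal to $V\oplus V$, it vanishes by Step 2.

\emph{Step 4. The region $(Y,T)$ is cornered, with interior $O$.}
Near $y$, the orthant given by $r_j>0$ and $\theta_i<\pi$ lies in $O$. By compactness, it is all of $O$ near $y$ provided the polar data of $y$ are unique, up to adding a multiple of $2\pi$ to all $\alpha_i$. For a fixed orientation of the plane this holds, since the lines $u_i$ determine the angles $\theta_i\in(0,\pi]$, and a nonzero column $z_a$ determines $\alpha_a$.

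Suppose there were also data $\alpha'$ for the opposite orientation. Then $\theta_i'=\pi$ for $i\in L$, and $\theta_i'=\pi-\theta_i$ otherwise. Take consecutive nonzero columns $z_a,z_b$ in different blocks, and let $\ell\geq1$ be the number of indices in $[a,b)$ outside $L$. Then
\[
(\alpha_b-\alpha_a)+(\alpha_b'-\alpha_a')=2(b-a)\pi-\ell\pi.
\]
The left side is a multiple of $2\pi$, and it exceeds $2(b-a-1)\pi$ by \eqref{eq:angle}. This is impossible.

\emph{Step 5. The region is admissible.}
Let $\Sigma$ be the stratum whose interior contains $y$. Near $y$ it is cut out by $z_j=0$ for $j\in J$ and $u_i=u_{i+1}$ for $i\in L$. Let $\tau\in(\CC^*)^p$ record the ratios between consecutive nonzero columns within blocks, and let $h$ be the number of blocks with no nonzero column. The space $C=C(\tau)$ depends only on $\tau$. By Step 2, $V\cap C(\tau)^\perp$ has constant dimension on a Zariski neighborhood of $\tau(y)$. Thus, near $y$, the stratum $\Sigma$ is open in a Zariski locally trivial bundle over this neighborhood, with fiber $\Gr(2,V\cap C(\tau)^\perp)\times(\PP^1)^h$. In particular $\Sigma$ is rational.

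Suppose $\Sigma\cap T$ has empty boundary. Then $J$ and $L$ are constant on it, and the description above holds at each of its points. So $\tau$ is an open map from this compact set to $(\RR^*)^p$, which forces $p=0$. Likewise the map from $\Sigma\cap T$ to the connected real locus of $\Gr(2,V\cap C^\perp)\times(\PP^1)^h$ is open, hence surjective. If $\dim(V\cap C^\perp)\geq3$, some point of this locus has an additional zero column. If $h>0$, some point gives a zero block the same line as a neighboring block. Either contradicts the constancy of $J$ and $L$. So $\Sigma$ is a point.
\end{proof}

\begin{ques}
Does the $m=4$ amplituhedron have a log resolution?
\end{ques}

\subsection{Non-examples}\label{sec:non}
As in \cite[Section 5.2]{BEPV}, we use that $(\PP^1,\PP^1(\RR))$ has no boundary and so is not a positive geometry.

\begin{eg}
Cleanness is needed in Theorem~\ref{thm:curved}, even for one smooth center. Let $P$ be the simplex $\{x,y,z\geq0,\ x+y+z\leq1\}$, and let $F$ be the conic $\{y=x,\ z=-x^2\}$. Then $F\cap P$ is a vertex. In $\Bl_F\PP^3$, the facet plane $\{z=0\}$ is blown up along the ideal $(y-x,x^2)$. In the chart $y=x+tx^2$, its region is $\{x\geq0\}$ near every real point of the exceptional curve. This gives a stratum $(\PP^1,\PP^1(\RR))$, so the wondertope is not a positive geometry.
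\end{eg}

\begin{eg}
Convexity does not suffice in Theorem~\ref{thm:res}(a). Let $S$ be the union of the upper half of the unit disc and the rectangle $[-1,1]\times[-2,0]$. This convex set is a positive geometry in $\PP^2$. Its canonical form is the sum of those of the two pieces, whose poles along the common side cancel.

The circle is tangent to the line $\{x=1\}$ at $p=(1,0)$. So any log resolution, being a birational morphism of smooth surfaces, factors through $\Bl_p\PP^2$. At every real point of the exceptional curve other than the tangent direction, the region lies on exactly one side. The strict transform of this curve would therefore be a boundary component $(\PP^1,\PP^1(\RR))$. Hence $S$ has no log resolution.
\end{eg}

\subsection{A detailed example}\label{sec:detailed}
In \cite[Example 5.7]{BEPV}, $P$ is a pyramid over a triangular prism, and $\BB$ consists of two planes $F_1,F_2$ that are spanned by faces and meet transversally at the apex. One facet of $P$ is a square pyramid. Its hyperplane $H$ meets $F_1$ and $F_2$ in the lines of two opposite edges. We may choose coordinates at the apex with
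\[
F_1=\{a=b=0\},\qquad F_2=\{c=d=0\},\qquad H=\{a=c\},
\]
so that this facet is $\{|a|\leq b,\ |a|\leq d\}$ near the apex.

The argument in \cite{BEPV} takes the strict transform of $H$ to be the blow-up of $H$ along one line and then along the strict transform of the other. That smooth variety is indeed not a positive geometry \cite[Example 5.6]{BEPV}. However, in the chart $a=bs$, $c=dt$ of $X^\BB$, the strict transform of $H$ is the singular hypersurface $\{bs=dt\}$. It is the blow-up of the product of the two ideals, as in Definition~\ref{def:wondertope}.

By Theorem~\ref{thm:main}, this is a positive geometry. Inside $H$, the apex satisfies \eqref{eq:partition}, so it contributes a boundary component. This is a copy of $\PP^1\times\PP^1$, given by $b=d=0$, with region $[0,1]^2\cup[-1,0]^2$ in the coordinates $(s,t)$. The region arises from the square cross-section of the pyramid by contracting a diagonal. Its two halves carry opposite orientations, and up to sign its canonical form is
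\[
\frac{ds\wedge dt}{st(1-s)(1-t)}-\frac{ds\wedge dt}{st(1+s)(1+t)}=\frac{2(s+t)\,ds\wedge dt}{st(1-s^2)(1-t^2)}.
\]

\end{document}
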